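\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\codim}{\operatorname{codim}}

\title{Excluded minors for polymatroids over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgroups of the powers of a finite group $\Gamma$ define a minor closed class of polymatroids. Swartz, Wentworth-Nice and Xue raised the question of whether this class has finitely many excluded minors, and showed that it does not when $\Gamma=(\Z/p\Z)^k$ with $k\ge 2$. We treat all finite groups. There are infinitely many excluded minors unless $\Gamma$ is cyclic of squarefree order, and in that case finiteness is equivalent to Rota's conjecture for the prime fields involved. Outside these cyclic groups and one family of affine groups, the number of excluded minors with at most $n$ elements is $2^{\Theta(n^2)}$. For nilpotent $\Gamma$, every representable polymatroid is a minor of an excluded minor if and only if $|\Gamma|$ is not squarefree.
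\end{abstract}

\section{Introduction}

The problem of deciding which matroids come from matrices goes back to Whitney \cite{Wh}. Over $\F_2$ and $\F_3$ it is solved by short lists of excluded minors \cite{Ox}, and Rota conjectured that a finite list suffices over every finite field. Geelen, Gerards and Whittle have announced a proof \cite{GGW2}. Infinite fields behave in the opposite way. Mayhew, Newman and Whittle proved that every matroid representable over an infinite field is a minor of an excluded minor for that field \cite{MNW1}, so the obstructions are at least as complicated as the class they describe.

Swartz, Wentworth-Nice and Xue \cite{SWX} replace the field by a finite group $\Gamma$ and the row space of a matrix by a subgroup $H$ of $\Gamma^E$. The logarithms of the orders of the coordinate projections of $H$ form a polymatroid, and the polymatroids obtained in this way are closed under minors. In Section 6 of their paper they set up the analog of Rota's question for this class. For $\Gamma=\Z/p\Z$ it is Rota's question itself. For $\Gamma=(\Z/p\Z)^k$, $k\ge2$, they deduce from a construction of Oxley, Semple and Whittle \cite{OSW} that there are infinitely many excluded minors \cite[Theorem 6.4]{SWX}. Related classes of integer polymatroids have been studied by Bonin and Long \cite{BL} and by Young \cite{Y}. We know of no earlier answer for $\Z/4\Z$ or for any nonabelian group.

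Our purpose is to determine, for every finite group, how many excluded minors there are. Write $\ex_\Gamma(n)$ for the number with at most $n$ elements.

\begin{itemize}
\item If $\Gamma$ is not cyclic of squarefree order, then it has infinitely many excluded minors. If it is, then it has finitely many exactly when Rota's conjecture holds over $\F_p$ for every prime $p$ dividing $|\Gamma|$. (Theorem \ref{main})

\item For the nonabelian groups of squarefree order which consist of affine maps of a prime field, we list all large excluded minors that do not come from a field. Their number grows linearly. For example, $S_3$ has exactly one excluded minor with $n$ elements for each $n\ge 8$. (Theorem \ref{main} and Example \ref{S3})

\item Every other finite group has $\ex_\Gamma(n)=2^{\Theta(n^2)}$. (Theorem \ref{main})

\item The theorem of Mayhew, Newman and Whittle holds over a nilpotent group if and only if its order is not squarefree. It also holds whenever the order of the center is not squarefree, and it fails when the center is trivial. (Theorem \ref{universal})
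\end{itemize}

To our knowledge the last two statements are new even for $(\Z/2\Z)^2$, where they concern binary $2$-polymatroids \cite[Proposition 6.3]{SWX}. We do not prove Rota's conjecture, and we state it as a hypothesis wherever it is needed. In Section \ref{remarks} we also show that realizations over $\Z/4\Z$ are not unique, contrary to a statement in \cite{SWX}.

The main construction uses an idea from matroid theory. Raising the rank of one well-chosen set violates a rank inequality, while raising the rank of a second set as well restores representability. This is done with Ingleton's inequality in \cite{MNW1}, and with the inequalities of Kinser \cite{K} in \cite{MNW2} and \cite{CM}. See \cite{Ma} and \cite{CG} for extensions of \cite{MNW1}. Those constructions place points in general position, which a fixed finite group does not allow. Our substitute is to double every coordinate and to store a few linear relations in a central subgroup of order $p$. A subgroup of order $p^2$ leaves just enough room for this.

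\section{Polymatroids and subgroups}\label{defs}

For matroid terminology we follow \cite{Ox}. A {\bf polymatroid} is a pair $P=(E,r)$, where $E$ is finite and $r:2^E\to\R$ is monotone and submodular with $r(\emptyset)=0$. For $x\in E$, the {\bf deletion} $P\setminus x$ and the {\bf contraction} $P/x$ are given on subsets of $E-x$ by $S\mapsto r(S)$ and $S\mapsto r(S\cup x)-r(\{x\})$. We use the same formulas for arbitrary set functions. A {\bf minor} is the result of a sequence of these operations.

Let $\Gamma$ be a finite group and $H\le\Gamma^E$. We call elements of $\Gamma^E$ {\bf words}. For $S\subseteq E$, let $H_S$ be the projection of $H$ to $\Gamma^S$ and let $H[S]$ be the kernel of this projection. Thus $H[S]$ consists of the words of $H$ that are trivial on $S$. Fix $b>1$, write $\log$ for $\log_b$, and put
$$r_H(S)=\log|H_S|.$$
Then $P(H)=(E,r_H)$ is a polymatroid \cite[Theorem 3.1]{SWX}. A polymatroid of this form is {\bf $\Gamma$-representable}, and $H$ {\bf realizes} it. The projections of $H$ and of $H[S]$ to $E-S$ realize the deletion and the contraction of $S$, so minors of $\Gamma$-representable polymatroids are $\Gamma$-representable \cite[Section 4]{SWX}.

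In \cite{SWX} the base is $b=|\Gamma|$. Changing $b$ only rescales all rank functions, and we use one base for all groups. With this convention, a polymatroid representable over a subgroup of $\Gamma$ is representable over $\Gamma$. A subspace $Y\le\F_p^E$ realizes $\log p$ times the rank function $S\mapsto\dim Y_S$ of its matroid $M[Y]$.

Following \cite[Definition 6.1]{SWX}, a polymatroid is {\bf $\Gamma$-possible} if $b^{r(S)}$ is an integer dividing $|\Gamma|^{|S|}$ for all $S$. An {\bf excluded minor for $\Gamma$} is a $\Gamma$-possible polymatroid which is not $\Gamma$-representable, but all of whose proper minors are. We let $\ex_\Gamma(n)$ be the number of isomorphism classes of excluded minors with at most $n$ elements. It is finite for each $n$.

\begin{lem}\label{local}
Let $|E|\ge3$ and let $r:2^E\to\R$ satisfy $r(\emptyset)=0$. If every single-element deletion and contraction of $(E,r)$ is a $\Gamma$-representable polymatroid, then $(E,r)$ is a $\Gamma$-possible polymatroid.
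\end{lem}

\begin{proof}
Let $x,y$ be distinct and choose $w\in E-\{x,y\}$. The quantities
$$r(S\cup x)-r(S)\quad\mbox{and}\quad r(S\cup x)+r(S\cup y)-r(S\cup\{x,y\})-r(S)$$
can be computed in the contraction of $w$ if $w\in S$, and in the deletion of $w$ otherwise. So both are nonnegative, and $(E,r)$ is a polymatroid. The first is the rank of a representable polymatroid with at most one element, so it is the logarithm of a divisor of $|\Gamma|$. Adding elements one at a time shows that $(E,r)$ is $\Gamma$-possible.
\end{proof}

\section{Rota's conjecture for finite groups}\label{statements}

{\bf Rota's conjecture for $\F_p$} says that the $\F_p$-representable matroids have finitely many excluded minors. It is classical for $p=2,3$, and a proof for all $p$ is announced in \cite{GGW2}.

We call $\Gamma$ {\bf special affine} if $\Gamma\cong\F_p\rtimes W$, where $p$ is prime and $W$ is a nontrivial subgroup of $\F_p^\times$ of squarefree order, acting by multiplication. If $|W|$ has $s$ prime factors, put
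$$c_\Gamma=\sum_{k=1}^s\binom sk 2^{s-k}B_k,$$
where $B_k$ is the number of partitions of a $k$-element set.

\begin{thm}\label{main}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item If $\Gamma$ is cyclic of squarefree order, then it has finitely many excluded minors if and only if Rota's conjecture holds for $\F_p$ for every prime $p$ dividing $|\Gamma|$.
\item If $\Gamma$ is special affine, then $\ex_\Gamma(n)\ge c_\Gamma n-O(1)$. If Rota's conjecture holds for $\F_p$ for every prime $p$ dividing $|\Gamma|$, then $\ex_\Gamma(n)=c_\Gamma n+O(1)$.
\item In all other cases there are constants $c,C>0$ such that
$$2^{cn^2}\le\ex_\Gamma(n)\le2^{Cn^2}$$
for all large $n$.
\end{enumerate}
\end{thm}

Say that $\Gamma$ is {\bf universal} if every $\Gamma$-representable polymatroid is a minor of an excluded minor for $\Gamma$.

\begin{thm}\label{universal}
Let $\Gamma$ be a finite group.
\begin{enumerate}
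\item If $\Gamma$ is nilpotent, then it is universal if and only if $|\Gamma|$ is not squarefree.
\item If the order of the center of $\Gamma$ is not squarefree, then $\Gamma$ is universal.
\item If the center of $\Gamma$ is trivial, then $\Gamma$ is not universal.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} is completed in Section \ref{squarefree}, and that of Theorem \ref{universal} in Section \ref{universal groups}. We begin with two counts.

\begin{lem}\label{upper}
For every finite group, $\ex_\Gamma(n)\le2^{O(n^2)}$.
\end{lem}

\begin{proof}
Each subgroup of a group of order $g$ is generated by at most $\log_2g$ elements, so there are at most $2^{(\log_2g)^2}$ subgroups. Hence there are $2^{O(n^2)}$ $\Gamma$-representable polymatroids on a given set of at most $n$ elements. An excluded minor $P$ containing an element $x$ is determined by $P\setminus x$, $P/x$ and the divisor $b^{r(\{x\})}$ of $|\Gamma|$.
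\end{proof}

\begin{lem}\label{many}
For every prime $p$ there are at least $2^{\lfloor m^2/4\rfloor}/m!$ nonisomorphic $\F_p$-representable matroids with $m$ elements.
\end{lem}

\begin{proof}
Consider the matrices $[I\,|\,J]$, where $J$ is a $\lfloor m/2\rfloor\times\lceil m/2\rceil$ matrix of zeros and ones. The fundamental circuits of the basis formed by the columns of $I$ determine $J$. So the resulting labelled matroids are distinct.
\end{proof}

\section{Kinser's inequality}\label{kinser}

Fix $N\ge4$. The {\bf wheel} is the graph with vertex set $V=\{*\}\cup\Z/N\Z$ whose edges are the {\bf spokes} $\{*,i\}$ and the {\bf rim edges} $\{i-1,i\}$, for $i\in\Z/N\Z$. For a function $\rho$ on subsets of $V$, write
\begin{align*}
\rho(i;j)&=\rho(\{i\})+\rho(\{j\})-\rho(\{i,j\}),\\
\rho(i;j\,|\,k)&=\rho(\{i,k\})+\rho(\{j,k\})-\rho(\{i,j,k\})-\rho(\{k\}),
\end{align*}
and define
\begin{equation}\label{kappa}
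\kappa(\rho)=\rho(*;0)-\rho(*;1)+\rho(1;N-1\,|\,0)+\sum_{i=1}^{N-2}\rho(*;i\,|\,i+1).
\end{equation}
Kinser proved that $\kappa\ge0$ for the rank function of an arrangement of subspaces \cite{K}. Arguments of this type are known to extend to normal subgroups \cite[Theorem 6]{LMRW}. We include the short proof.

\begin{prop}\label{ineq}
Let $\Gamma$ be any finite group and $H\le\Gamma^E$. Let $E_i\subseteq E$ for $i\in V$, and put $\rho(J)=r_H(\bigcup_{i\in J}E_i)$. Then $\kappa(\rho)\ge0$.
\end{prop}

\begin{proof}
Put $G_i=H[E_i]$, and for a normal subgroup $\Omega$ of $H$ put $\eta(\Omega)=\log[H:\Omega]$. Then $\rho(J)=\eta(\bigcap_{i\in J}G_i)$. The formula for the order of a product of subgroups gives $\eta(G_iG_j)=\rho(i;j)$. It also shows that if $\Omega\supseteq G_iG_j$, then
\begin{align*}
\eta(\Omega)-\eta(\Omega G_k)&=\log[G_k:G_k\cap\Omega]\\
&\le\log[G_k:(G_i\cap G_k)(G_j\cap G_k)]=\rho(i;j\,|\,k).
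\end{align*}
Let $\Omega_i=G_*G_1\cdots G_i$ for $1\le i\le N-1$. Then $\eta(\Omega_1)=\rho(*;1)$, and
\begin{align*}
\eta(\Omega_i)-\eta(\Omega_{i+1})&\le\rho(*;i\,|\,i+1)\qquad(1\le i\le N-2),\\
\eta(\Omega_{N-1})-\eta(\Omega_{N-1}G_0)&\le\rho(1;N-1\,|\,0),\\
\eta(\Omega_{N-1}G_0)&\le\eta(G_*G_0)=\rho(*;0).
\end{align*}
The sum of these inequalities is $\kappa(\rho)\ge0$.
\end{proof}

We will use a dual form of an arrangement from \cite{K}. Fix a prime $p$. Let $A=\F_p^N$, with basis $\eps_j$ and coordinate functions $t_j$ for $j\in\Z/N\Z$. Put
$$A_i=\langle\eps_i,\eps_{i+1}\rangle\quad(i\in\Z/N\Z),\qquad A_*=\Big\{t\in A:\sum_jt_j=0\Big\},$$
and $A_J=\bigcap_{i\in J}A_i$. For the edges of the wheel,
$$A_{\{i-1,i\}}=\langle\eps_i\rangle,\qquad A_{\{*,i\}}=\langle\eps_{i+1}-\eps_i\rangle.$$
For every other $J$ with $|J|\ge2$ we have $A_J=0$.

\begin{lem}\label{facts}
\begin{enumerate}
\item If $\rho(J)=\beta+\sum_{i\in J}\beta_i$ for constants $\beta,\beta_i$ and all sets $J$ occurring in (\ref{kappa}), then $\kappa(\rho)=0$.
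\item If $\rho(J)=\codim A_J$, then $\kappa(\rho)=0$.
\item The set $\{*,0\}$ occurs in (\ref{kappa}) once, with coefficient $-1$. No set occurring in (\ref{kappa}) contains both $0$ and $2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the first two terms of (\ref{kappa}) are $\beta$ and $-\beta$, and the others vanish. For (2), every pair occurring in (\ref{kappa}) is an edge. The codimensions are $1$ for $\{*\}$, $N-2$ for the other singletons, $N-1$ for edges and $N$ for triples. So every term vanishes. Part (3) is seen by inspection.
\end{proof}

\section{From scaffolds to excluded minors}\label{doubling}

In this section $\Lambda$ is a finite group and $Z=\langle z\rangle$ is a central subgroup of order $p$. Let $F$ be a finite set partitioned into nonempty parts $F_i$, $i\in V$, and write $F_J=\bigcup_{i\in J}F_i$. Let $K\le\Lambda^F$ and let $t:K\to A$ be a homomorphism. We write $k(f)$ for the $f$-coordinate of a word $k$.

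A set $T\subseteq F$ is {\bf decisive} if $t(k)=0$ for every $k\in K$ whose coordinates in $T$ all lie in $Z$. In other words, the coordinates in $T$, read modulo $Z$, determine $t$. A superset of a decisive set is decisive.

\begin{defn}
The pair $(K,t)$ is a {\bf scaffold} if it has the following properties.
\begin{enumerate}
\item[S1.] Let $\emptyset\ne J\subseteq V$. If the coordinates of $k\in K$ in $F_J$ lie in $Z$, then $t(k)\in A_J$. Moreover, $t(K[F_J])=A_J$.
\item[S2.] For each $f\in F$ there is an edge $e$ such that $F_e\cup\{f\}$ is decisive.
\item[S3.] For each $f\in F$ there is an edge $e$ with $f\in F_e$ such that, whenever $T\supseteq F_e$ is not decisive, some $k\in K[T-f]$ has $k(f)=z^{-1}$ and $t(k)=0$.
\item[S4.] The function $J\mapsto r_K(F_J)$ has $\kappa=0$.
\end{enumerate}
\end{defn}

Property S2 will control contractions and S3 will control deletions.

\begin{thm}\label{double}
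Let $(K,t)$ be a scaffold. There is a polymatroid $P$ with $2|F|$ elements such that $P(K)$ is a minor of $P$, every proper minor of $P$ is $\Lambda$-representable, and $P$ is not representable over any finite group.
\end{thm}

\begin{proof}
Let $F'=\{f':f\in F\}$ be a disjoint copy of $F$. Put $E=F\cup F'$ and $E_J=F_J\cup F'_J$. For $k\in K$ and $c\in\F_p^F$, let $[k,c]\in\Lambda^E$ be the word with $k(f)$ in coordinate $f$ and $k(f)z^{c(f)}$ in coordinate $f'$. Since $z$ is central, these words form a group $G\cong K\times\F_p^F$. Put $\sigma_i(c)=\sum_{f\in F_i}c(f)$.

Given a family $\alpha=(\alpha_i)_{i\in V}$ of linear functionals on $A$, define a surjective homomorphism
$$\Phi_\alpha:G\to\F_p^V/\langle(1,\dots,1)\rangle,\qquad[k,c]\mapsto\big(\sigma_i(c)-\alpha_i(t(k))\big)_{i\in V}.$$
Let $H^\alpha$ be its kernel and let $r^\alpha$ be the rank function of $H^\alpha$. For $S\subseteq E$,
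\begin{equation}\label{order}
|H^\alpha_S|=\frac{|H^\alpha|}{|H^\alpha\cap G[S]|}=\frac{|G|}{p^N\,|G[S]|}\,\big|\Phi_\alpha(G[S])\big|.
\end{equation}

\smallskip
\noindent{\it Step 1: the dependence of $r^\alpha(S)$ on $\alpha$.} Put
$$\bar S=\{f\in F:f\in S\mbox{ or }f'\in S\},\qquad I=\{i\in V:F_i\subseteq\bar S\}.$$
If $[k,c]\in G[S]$, then the coordinates of $k$ in $\bar S$ lie in $Z$. For $i\notin I$, choose $f\in F_i-\bar S$ and let $c$ be the unit vector at $f$. Then $[1,c]\in G[S]$, so $\Phi_\alpha(G[S])$ contains the class of the $i$th unit vector.

If $|I|\le1$, it follows that $\Phi_\alpha$ is onto when restricted to $G[S]$. If $\bar S$ is decisive, then $\Phi_\alpha=\Phi_0$ on $G[S]$. In both cases $r^\alpha(S)$ is independent of $\alpha$.

Otherwise $|I|\ge2$, and $A_I\neq0$ by S1. So $I$ is an edge $e=\{i,j\}$, and we say that $S$ {\bf belongs to} $e$. In this case $|\Phi_\alpha(G[S])|$ is $p^{N-1}$ or $p^N$, according as the homomorphism
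\begin{equation}\label{psi}
\psi_\alpha:G[S]\to\F_p,\qquad[k,c]\mapsto\sigma_i(c)-\sigma_j(c)-(\alpha_i-\alpha_j)(t(k))
\end{equation}
is zero or not. Here $t(k)\in A_e$ by S1. Hence $r^\alpha(S)$ depends only on the restriction of $\alpha_i-\alpha_j$ to the line $A_e$. Call $\alpha$ {\bf flat on} $e$ if this restriction is zero.

\smallskip
\noindent{\it Step 2: the definition of $P$.} Let $e_0=\{*,0\}$. We claim that for every edge $e\ne e_0$ there is a family $\alpha^e$ which is flat on all edges other than $e_0$ and $e$, and which satisfies $(\alpha^e_0-\alpha^e_*)(\eps_1-\eps_0)=1$.

Take $\alpha_*=0$. The $2N$ numbers
$$\alpha_0(\eps_0),\ \alpha_0(\eps_1),\ \alpha_1(\eps_1),\ \alpha_1(\eps_2),\ \dots,\ \alpha_{N-1}(\eps_{N-1}),\ \alpha_{N-1}(\eps_0)$$
can be prescribed freely. Read cyclically, their consecutive pairs correspond to the edges of the wheel. The pair $\alpha_i(\eps_i),\alpha_i(\eps_{i+1})$ corresponds to $\{*,i\}$, and the pair $\alpha_{i-1}(\eps_i),\alpha_i(\eps_i)$ to $\{i-1,i\}$. The family is flat on an edge exactly when the two numbers agree. So start with $0$, change to $1$ across the pair for $e_0$, and change back to $0$ across the pair for $e$. This proves the claim. We also put $\alpha^{e_0}=0$.

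If $S$ belongs to $e_0$, then by Step 1 the number $r^{\alpha^e}(S)$ is the same for all $e\ne e_0$. Let $r(S)$ be this number. For all other $S$ let $r(S)=r^0(S)$. Put $P=(E,r)$. By Step 1, for every edge $e$,
\begin{equation}\label{agree}
r(S)=r^{\alpha^e}(S)\quad\mbox{whenever $S$ does not belong to $e$.}
\end{equation}
Each $H^\alpha$ projects onto $K$, so $P\setminus F'=P(K)$.

\smallskip
\noindent{\it Step 3: proper minors.} Let $f\in F$ and $g\in\{f,f'\}$. First take $e$ as in S2. A set $S$ containing $g$ cannot belong to $e$, since $\bar S$ would then contain the decisive set $F_e\cup\{f\}$. By (\ref{agree}), $P/g=P(H^{\alpha^e})/g$.

Next take $e=\{i,j\}$ as in S3, with $f\in F_i$. Suppose that $g\notin S$ and that $S$ belongs to $e$. Let $c$ be the unit vector at $f$. If $g=f'$, let $k=1$. If $g=f$, let $k$ be given by S3 with $T=\bar S$. In either case $[k,c]\in G[S]$ and $t(k)=0$, so $\psi_\alpha([k,c])=1$ for all $\alpha$. Thus $r^\alpha(S)$ is independent of $\alpha$, and the equality in (\ref{agree}) holds for this $S$ too. Therefore $P\setminus g=P(H^{\alpha^e})\setminus g$.

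All proper minors of $P$ are thus $\Lambda$-representable. By Lemma \ref{local}, $P$ is a polymatroid.

\smallskip
\noindent{\it Step 4: $P$ is not representable.} The group $H^0$ consists of the words $[k,c]$ for which all the $\sigma_i(c)$ are equal. So for $J\ne\emptyset$,
$$r^0(E_J)=r_K(F_J)+(|F_J|-|J|+1)\log p.$$
By S4 and Lemma \ref{facts}(1), the function $J\mapsto r^0(E_J)$ has $\kappa=0$.

By S1 the set $F_{e_0}$ is not decisive. So $E_J$ belongs to $e_0$ exactly when $J=e_0$. If $[k,c]\in G[E_{e_0}]$, then $c$ vanishes on $F_{e_0}$, and hence $\psi_0=0$. On the other hand, S1 provides $k\in K[F_{e_0}]$ with $t(k)=\eps_1-\eps_0$, and $\psi_{\alpha^e}([k,0])\ne0$ for $e\ne e_0$. By (\ref{order}),
$$r(E_{e_0})=r^0(E_{e_0})+\log p.$$
Lemma \ref{facts}(3) now shows that $J\mapsto r(E_J)$ has $\kappa=-\log p$. By Proposition \ref{ineq}, no finite group represents $P$.
\end{proof}

\section{Groups whose order is not squarefree}\label{nonsquarefree}

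We now build a scaffold around a given subgroup. Keep $\Lambda$ and $Z$ as in the last section, and suppose that $Z<R\le\Lambda$ with $|R|=p^2$. The group $R$ is abelian, and it makes no difference whether it is cyclic.

\begin{thm}\label{embed}
Let $L\le\Lambda^X$ and $m=|X|$. Suppose that $X$ is the disjoint union of sets $B$ and $D$ such that
\begin{itemize}
\item for $x\in B$, the projection $L_{\{x\}}$ commutes elementwise with $R$;
\item for $x\in D$, the group $L_{\{x\}}Z/Z$ has a quotient of order $p$.
\end{itemize}
Then $P(L)$ is a minor of a polymatroid $P$ which is an excluded minor for every finite group containing $\Lambda$. If $D=\emptyset$, then $P$ can be chosen with $8m+18$ elements.
\end{thm}

\begin{proof}
Let $N=|D|+4$. Fix a surjective homomorphism $\lambda:R\to\F_p$ with kernel $Z$. For $x\in D$, fix a surjective homomorphism $\tau_x:L_{\{x\}}Z\to\F_p$ that vanishes on $Z$. Define $\tau:L\to\F_p^D$ by $\tau(h)=(\tau_x(h(x)))_{x\in D}$. Choose a linear map $\phi:A\to\F_p^D$ which has the same image as $\tau$ and depends only on the $|D|$ coordinates $t_4,\dots,t_{N-1}$. Each coordinate $\phi_x$ of $\phi$ is a nonzero functional.

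\smallskip
\noindent{\it The ground set.} Place each $x\in X$ in $F_0$. For each $x\in B$ place a new element $\bar x$ in $F_2$. The remaining elements of $F$ are called {\bf auxiliary}, and each carries a nonzero linear functional on $A$, its {\bf label}:
\begin{center}
\begin{tabular}{lll}
element & part & label\\ \hline
$y_*$ & $F_*$ & $\sum_jt_j$\\
$y_{i,j}$, for $i,j\in\Z/N\Z$ with $j\notin\{i,i+1\}$ & $F_i$ & $t_j$\\
$x^-$, for $x\in X$ & $F_0$ & $t_3$\\
$x^+$, for $x\in X$ & $F_2$ & $t_1$
\end{tabular}
\end{center}
For each $i\in V$, the common kernel of the labels in $F_i$ is $A_i$. Note that $|F|=1+N(N-2)+3m+|B|$, which is $4m+9$ when $D=\emptyset$.

\smallskip
\noindent{\it The group.} Let $K$ be the set of $k\in\Lambda^F$ for which there are $t\in A$ and $h\in L$ with $\tau(h)=\phi(t)$ such that the following hold.
\begin{enumerate}
\item[(i)] For each auxiliary $f$, we have $k(f)\in R$, and $\lambda(k(f))$ is the value of the label of $f$ at $t$.
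\item[(ii)] Put $a_0=k(y_{0,3})$, $a_2=k(y_{2,1})$ and $u_x=k(x^-)a_0^{-1}k(x^+)a_2^{-1}$, so that $u_x\in Z$ by (i). Then
\begin{align*}
k(x)&=h(x)u_x&&\mbox{for }x\in D,\\
k(x)&=h(x)u_xa_0\quad\mbox{and}\quad k(\bar x)\in h(x)a_2Z&&\mbox{for }x\in B.
\end{align*}
\end{enumerate}
These conditions are preserved under products, because $Z$ is central, $R$ is abelian, and $R$ commutes with $h(x)$ for $x\in B$. So $K$ is a group. By (i), $k$ determines $t$, and $t:K\to A$ is a homomorphism. We check that $(K,t)$ is a scaffold.

\smallskip
\noindent{\it S1.} The first assertion follows from (i), and it gives $t(K[F_J])\subseteq A_J$. Now let $t\in A_J$. Choose a map $s:\F_p\to R$ with $\lambda\circ s$ the identity and $s(0)=1$. Give each auxiliary element the image under $s$ of the value of its label at $t$. Then every $u_x$ is $1$, and the auxiliary coordinates in $F_J$ are trivial. If $J$ contains $0$ or $2$, then $\phi(t)=0$ and we take $h=1$. Otherwise take any $h$ with $\tau(h)=\phi(t)$. Define $k(x)$ by (ii) and put $k(\bar x)=h(x)a_2$. If $0\in J$, then $a_0=1$, so every $k(x)$ is trivial. If $2\in J$, then $a_2=1$, so every $k(\bar x)$ is trivial. Thus $k\in K[F_J]$.

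\smallskip
\noindent{\it S2.} Suppose that $f$ is auxiliary or lies in $D$. Then $k(f)\in Z$ forces a fixed nonzero functional to vanish at $t(k)$. This functional is the label of $f$ in the first case and $\phi_f$ in the second. It is nonzero on some $\eps_j$. By S1, $F_{\{j-1,j\}}\cup\{f\}$ is decisive.

Now let $x\in B$. Suppose the coordinates of $k$ in $F_{\{2,3\}}\cup\{x\}$ lie in $Z$. Then $t(k)\in\langle\eps_3\rangle$ and $a_2\in Z$. The coordinate $\bar x$ shows that $h(x)\in Z$, and then the coordinate $x$ shows that $a_0\in Z$. So $t_3=0$ and $t(k)=0$.

Similarly, suppose the coordinates of $k$ in $F_{\{0,1\}}\cup\{\bar x\}$ lie in $Z$. Then $t(k)\in\langle\eps_1\rangle$ and $a_0\in Z$. The coordinate $x$ gives $h(x)\in Z$, and the coordinate $\bar x$ gives $a_2\in Z$. So $t_1=0$ and $t(k)=0$.

\smallskip
\noindent{\it S3.} The words obtained with $t=0$ and $h=1$ are the words in $Z^F$ which satisfy, for each $x\in X$, the equation for $k(x)$ in (ii). These equations involve only coordinates in $F_0\cup F_2$. So if $f\notin F_0\cup F_2$, we may take the word with $z^{-1}$ at $f$ and $1$ elsewhere, and any edge $e$ with $f\in F_e$.

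The equation for $x$ can be solved for either of $k(x^-)$ and $k(x^+)$, and these occur in no other equation. Hence, if $T$ contains none of the $x^+$ or none of the $x^-$, then every word in $Z^T$ extends to a word of $K$ with $t=0$. For $f\in F_0$ take $e=\{0,1\}$. Since $x^+$ has label $t_1$ and $A_e=\langle\eps_1\rangle$, a set $T\supseteq F_e$ that is not decisive contains no $x^+$. For $f\in F_2$ take $e=\{2,3\}$, and for the same reason $T$ contains no $x^-$.

\smallskip
\noindent{\it S4.} Let $K^0=\ker t$. By S1, $t$ is onto, and for $J\ne\emptyset$,
$$K_{F_J}/K^0_{F_J}\cong K/(K^0K[F_J])\cong A/A_J.$$
Therefore $r_K(F_J)=r_{K^0}(F_J)+(\codim A_J)\log p$. The group $K^0$ is the direct product of its projection to $F_0\cup F_2$ and a copy of $Z$ for each remaining coordinate. So $r_{K^0}(F_J)=\sum_{i\in J}r_{K^0}(F_i)$ unless $J$ contains both $0$ and $2$. Lemma \ref{facts} gives S4.

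\smallskip
\noindent{\it The minor $P(L)$.} Let $C$ consist of $y_{0,3}$, $y_{2,1}$ and all the $x^-$ and $x^+$. A word in $K[C]$ has $a_0=a_2=u_x=1$, so its restriction to $X$ is an element $h$ of $L$. Conversely, given $h\in L$, there is a $t$ with $t_1=t_3=0$ and $\phi(t)=\tau(h)$. So $h$ extends to a word in $K[C]$. Hence $P(L)$ is the restriction of $P(K)/C$ to $X$.

Let $P$ be given by Theorem \ref{double}, and let $\Gamma\ge\Lambda$. The proper minors of $P$ are $\Gamma$-representable and $P$ is not. By Lemma \ref{local}, $P$ is $\Gamma$-possible.
\end{proof}

\begin{cor}\label{lower}
If $|\Gamma|$ is not squarefree, then $\log_2\ex_\Gamma(n)\ge(\frac1{256}-o(1))n^2$.
\end{cor}

\begin{proof}
By Sylow's theorem there are subgroups $Z<R\le\Gamma$ of orders $p$ and $p^2$ for some prime $p$. Apply Theorem \ref{embed} with $\Lambda=R$, $D=\emptyset$ and $L\le Z^m$. It shows that each $\F_p$-representable matroid with $m$ elements, rescaled by $\log p$, is a minor of an excluded minor for $\Gamma$ with $8m+18$ elements. Such a polymatroid has at most $3^{8m+18}$ minors. By Lemma \ref{many},
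$$\ex_\Gamma(8m+18)\ge\frac{2^{\lfloor m^2/4\rfloor}}{m!\,3^{8m+18}}.$$
Since $\ex_\Gamma$ is nondecreasing, the result follows.
\end{proof}

\section{Groups of squarefree order}\label{squarefree}

Throughout this section $|\Gamma|$ is squarefree. A finite group whose Sylow subgroups are all cyclic is a semidirect product of two cyclic groups of coprime orders \cite[10.1.10]{Ro}. So we can write $\Gamma=U\rtimes W$ with $U$ and $W$ cyclic. For a prime $p$ dividing $|\Gamma|$, let $\Gamma_p$ be the subgroup of order $p$ in $U$ or $W$, and identify it with $\F_p$. Write $q\to p$ if $\Gamma_q\le W$ acts nontrivially on $\Gamma_p\le U$. Such an action is faithful and is by scalars. The group $\Gamma$ is cyclic exactly when there are no arrows.

The rank function of a $\Gamma$-possible polymatroid can be written uniquely as $r=\sum_pr_p\log p$, where $p$ runs over the primes dividing $|\Gamma|$ and each $r_p$ is integer valued. We call $M_p=(E,r_p)$ the {\bf $p$-part}. Deletion and contraction act on each part separately. The cyclic case of the next theorem follows from \cite[Theorem 6.7]{SWX}.

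\begin{thm}\label{sqfree}
Let $M_p=(E,r_p)$ be integer-valued set functions. Then $\sum_pr_p\log p$ is the rank function of a $\Gamma$-representable polymatroid if and only if
\begin{enumerate}
\item[R1.] each $M_p$ is a matroid representable over $\F_p$, and
\item[R2.] whenever $q\to p$ and $C$ is a circuit of $M_p$, the restriction $M_q|C$ is $U_{0,|C|}$ or $U_{1,|C|}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first note that a subspace $Y\le\F_p^E$ is preserved by an invertible diagonal matrix if and only if the diagonal is constant on each circuit of $M[Y]$. Indeed, for each circuit $C$ there is, up to a scalar, a unique linear equation with support $C$ satisfied by $Y$, and these equations define $Y$. The matrix preserves $Y$ exactly when it takes each of them to a multiple of itself.

Let $H\le\Gamma^E$ and $H'=H\cap U^E$. Write $H'$ as the product of its Sylow subgroups $H^p$, and the image of $H$ in $W^E$ as the product of its Sylow subgroups $H^q$. Each of these is a subspace over the corresponding prime field. The index of $H'_S$ in $H_S$ is prime to $|U|$, so $H'_S=H_S\cap U^S$. Hence $|H_S|$ is the product of the numbers $|H^p_S|$ over all primes, and the parts of $P(H)$ are the matroids $M[H^p]$. This proves R1.

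Suppose $q\to p$. The subgroup $H^p$ is normal in $H$, and conjugation on $U^E$ factors through $W^E$. So each $w\in H^q$ acts on $H^p$ by a diagonal matrix. The action of $\Gamma_q$ on $\Gamma_p$ is faithful, so the first paragraph shows that $w$ is constant on each circuit of $M_p$. This proves R2.

Conversely, assume R1 and R2. Choose subspaces $H^p\le\Gamma_p^E$ with $M[H^p]=M_p$. Rescale coordinates so that parallel elements of $M_p$ have identical coordinates in $H^p$. If $q\to p$, then by R2 each $w\in H^q$ is constant on each circuit of $M_p$, and so normalizes $H^p$. Hence the product of all the $H^p$ is a subgroup of $\Gamma^E$, and its polymatroid has the required parts.
\end{proof}

Let $T_n=U_{1,n-1}\oplus U_{0,1}$, the matroid consisting of a parallel class and one loop.

\begin{prop}\label{shape}
Let $P$ be an excluded minor for $\Gamma$ with $n\ge3$ elements. Then one of the following holds.
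\begin{enumerate}
\item Some part $M_p$ is an excluded minor for $\F_p$-representability.
\item R1 holds, and there is a prime $p$ with $M_p=U_{n-1,n}$ such that, for every $q\to p$, the matroid $M_q$ is one of $U_{0,n}$, $U_{1,n}$, $U_{2,n}$, $T_n$. For at least one $q\to p$ it is $U_{2,n}$ or $T_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The proper minors of each $M_p$ are $\F_p$-representable matroids. Lemma \ref{local}, applied to $r_p\log p$ and the group $\Z/p\Z$, shows that $M_p$ is a matroid. So if R1 fails, then (1) holds.

Otherwise R2 fails for some arrow into some prime $p$ and some circuit $C$ of $M_p$. The restriction of $P$ to $C$ is not representable, so $C=E$ and $M_p=U_{n-1,n}$. For each $x\in E$, the set $E-x$ is a circuit of $M_p/x$. Thus for every $q\to p$ and every $x$, the matroid $M_q/x$ is $U_{0,n-1}$ or $U_{1,n-1}$. If $M_q$ has a loop, then contracting it shows that $M_q$ is $U_{0,n}$ or $T_n$. If $M_q$ has no loop, then it is either $U_{1,n}$ or a simple matroid of rank two, that is, $U_{2,n}$. The last assertion of (2) is the failure of R2.
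\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Here there are no arrows. By Proposition \ref{shape}, Rota's conjecture for the primes dividing $|\Gamma|$ bounds the size of the excluded minors, and hence their number. Conversely, by Theorem \ref{sqfree}, an excluded minor for $\F_p$ becomes an excluded minor for $\Gamma$ when it is taken as the $p$-part and all other parts have rank zero.

(2) Take $U=\F_p$. The arrows are $q\to p$ for the $s$ primes $q$ dividing $|W|$. Let $n>p$. Then $n>q+1$, so $U_{2,n}$ is not $\F_q$-representable. An excluded minor of the second kind in Proposition \ref{shape} therefore has $M_p=U_{n-1,n}$, each $M_q$ is $U_{0,n}$, $U_{1,n}$ or a copy of $T_n$, and at least one copy of $T_n$ occurs.

Each such choice gives an excluded minor. All parts are representable over every field, and R2 fails. After a deletion, the $p$-part has no circuits. After a contraction, each $q$-part is uniform of rank at most one.

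To specify an isomorphism class, choose the $k\ge1$ primes that receive a copy of $T_n$, partition them according to the position of the loop, and choose $U_{0,n}$ or $U_{1,n}$ for each of the other $s-k$ primes. Since $n>s$, every partition occurs. So there are exactly $c_\Gamma$ excluded minors of the second kind for each $n>p$. Under Rota's conjecture there are only finitely many of the first kind.

(3) The upper bound is Lemma \ref{upper}. When $|\Gamma|$ is not squarefree, the lower bound is Corollary \ref{lower}. So let $|\Gamma|$ be squarefree, with $\Gamma$ neither cyclic nor special affine. Choose an arrow $q\to p$. If every prime $\ell\ne p$ dividing $|\Gamma|$ had $\ell\to p$, then $\Gamma$ would be special affine. So some prime $\ell\ne p$ divides $|\Gamma|$ and has no arrow to $p$. In particular $\ell\ne q$.

Let $n\ge3$, let $x_0$ be an element of an $n$-element set $E$, and let $M$ be any $\F_\ell$-representable matroid on $E-x_0$. Put $M_p=U_{n-1,n}$. Let $M_q$ be $T_n$ with loop $x_0$, and let $M_\ell$ be $M$ with $x_0$ added as a loop. Give all other parts rank zero. Then R1 holds, and R2 fails for $q\to p$.

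In any minor, R2 holds for an arrow that has a part of rank zero at either end. The only other arrows are $q\to p$ and possibly $q\to\ell$. After a contraction, the $q$-part is uniform of rank at most one, so R2 holds. After a deletion, the $p$-part has no circuits, and each circuit of the $\ell$-part is $\{x_0\}$ or avoids $x_0$. Again R2 holds. So we have an excluded minor. It determines $M$ up to isomorphism, and Lemma \ref{many} gives the lower bound.
\end{proof}

\begin{example}\label{S3}
For $\Gamma=S_3$ we have $c_\Gamma=1$. The excluded minors for $\F_2$ and $\F_3$ have at most seven elements \cite{Ox}. So for each $n\ge8$, the only excluded minor for $S_3$ with $n$ elements is the polymatroid with $3$-part $U_{n-1,n}$ and $2$-part $T_n$. By contrast, $\Z/6\Z$ has no excluded minor with more than seven elements, while $\ex_\Gamma(n)=2^{\Theta(n^2)}$ for $\Gamma=\Z/4\Z$ and for $\Gamma=S_3\times\Z/5\Z$.
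\end{example}

\section{Universal groups}\label{universal groups}

For prime fields, universality is ruled out by the following published result, which does not depend on Rota's conjecture.

\begin{thm}\label{PG}\cite[Theorem 1.1]{GGW1}
For every prime power $q$ there is an integer $k$ such that the projective geometry $PG(k,q)$ is not a minor of any excluded minor for the class of $\F_q$-representable matroids.
\end{thm}

\begin{proof}[Proof of Theorem \ref{universal}]
(1) Suppose that $\Gamma$ is nilpotent and that $p^2$ divides $|\Gamma|$. Write $\Gamma=\Pi\times O$, where $\Pi$ is the Sylow $p$-subgroup. Choose a central subgroup $Z$ of $\Pi$ of order $p$, and a subgroup $R$ of order $p^2$ with $Z<R\le\Pi$. Let $L\le\Gamma^X$ and $x\in X$. If $p$ divides the order of the nilpotent group $L_{\{x\}}Z/Z$, then that group has a quotient of order $p$. Otherwise $L_{\{x\}}\le Z\times O$, which commutes with $R$. So Theorem \ref{embed} applies to $L$ with $\Lambda=\Gamma$, and $\Gamma$ is universal.

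If $\Gamma$ is nilpotent of squarefree order, then it is cyclic. For each prime $p$ dividing $|\Gamma|$, take the projective geometry over $\F_p$ given by Theorem \ref{PG}. Add loops so that these matroids share a ground set with at least three elements. They are the parts of a $\Gamma$-representable polymatroid. By Proposition \ref{shape}, it is not a minor of an excluded minor.

(2) Choose $R$ of order $p^2$ in the center, and apply Theorem \ref{embed} with $D=\emptyset$.

(3) Let $Q$ be the polymatroid of the diagonal subgroup of $\Gamma^{\{x,y,w\}}$. Suppose that $Q$ is the restriction of $P/C$ to $\{x,y,w\}$, where $P=(E,r)$ is an excluded minor. Let $H$ realize $P\setminus w$. The projection $\Delta$ of $H[C]$ to $\{x,y\}$ has order $|\Gamma|$ and maps onto both factors. So $\Delta$ is the graph of an automorphism $\theta$ of $\Gamma$. It is normal in $H_{\{x,y\}}$. A pair $(\gamma,\gamma')$ normalizes $\Delta$ only if $\theta(\gamma)^{-1}\gamma'$ is central. As the center is trivial, $H_{\{x,y\}}=\Delta$.

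Thus $r(\{x\})=r(\{y\})=r(\{x,y\})$. By submodularity,
$$r(S\cup x)=r(S\cup y)=r(S\cup\{x,y\})$$
for all $S$. Repeating the $x$-coordinate in a realization of $P\setminus y$ now gives a realization of $P$, a contradiction.
\end{proof}

\section{Uniqueness and open cases}\label{remarks}

The proof of Theorem \ref{double} depends on different subgroups having nearly the same rank function. Over $\Z/4\Z$ they can have exactly the same one. In \cite{SWX}, two realizations are called equivalent if they differ by a permutation of the coordinates and automorphisms of individual coordinates. It is stated in \cite[Theorem 6.5]{SWX}, with the proof deferred, that any two realizations of a polymatroid over $\Z/4\Z$ are equivalent. The following example shows that this is not so.

\begin{example}
Let $Y$ be the group of words $2u\in(\Z/4\Z)^6$ with
$$u_1+u_2\equiv u_3+u_4\equiv u_5+u_6\pmod 2.$$
For $\delta\in\{0,1\}$, let $H^\delta$ be generated by $Y$ and the words
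$$(1,1,1,1,2\delta,0),\qquad(0,0,1,1,1,1).$$
Then $Y$ has index four in $H^\delta$. The three nontrivial cosets correspond to the pairs $\{1,2\},\{3,4\},\{5,6\}$. The words of a coset are even on its pair and odd elsewhere. Since $Y$ projects onto $\{0,2\}^2$ on each pair, each such coset contains a word that vanishes on its pair. So if $\nu(S)$ is the number of pairs containing $S$, then
$$|H^\delta[S]|=(1+\nu(S))\,|Y[S]|.$$
This does not depend on $\delta$, so $P(H^0)=P(H^1)$.

The standard inner product modulo $4$ vanishes identically on $H^1$. It takes the value $2$ on the two displayed generators of $H^0$. Permutations and sign changes preserve this inner product, so the two realizations are not equivalent.
\end{example}

Three questions remain. The first is Rota's conjecture itself, which Theorem \ref{main}(1) contains as a special case. The second is to decide which non-nilpotent groups with a nontrivial center of squarefree order are universal. The third is the version of Theorem \ref{main} in which only matroids are admitted. For nonabelian groups, $U_{2,3}$ is then the only excluded minor \cite[Theorem 5.1]{SWX}. Our constructions use polymatroids in an essential way, and they do not decide the matroid question for groups such as $(\Z/p\Z)^k$.

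\end{document}
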